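\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent\textit{Proof:}\\}
\newcommand{\fin}{\hfill$\square$\bigskip}

\begin{document}
\title{\L ojasiewicz exponents in families and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ and $J$ be ideals of a noetherian local ring. The \L ojasiewicz exponent $\cL_J(I)$ is the infimum of the fractions $p/q$ such that $J^p\subset\overline{I^q}$. T.~H.~H\`a has asked when this number is constructible or semicontinuous in algebraic or analytic families. We show that it is always constructible. For ideals of finite colength on equidimensional fibres, the multiplicity minus the exponent is upper semicontinuous, and it is superadditive when a point splits into several. The semicontinuity extends to arbitrary ideals by means of the multiplicity sequence. Unlike the theorems of Teissier and P\l oski, these results do not require any multiplicity to be constant.
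\footnote{2020 \textit{Mathematics Subject Classification}: Primary 13B22; Secondary 13H15, 14B07, 32S15. \textit{Key words and phrases}: \L ojasiewicz exponent, integral closure, multiplicity, polar quotients, semicontinuity.}
\end{abstract}

\section{Introduction}

Let $(A,\m)$ be a noetherian local ring and let $I,J$ be two ideals of $A$. The \textit{\L ojasiewicz exponent} of $I$ with respect to $J$ is
$$\cL_J(I)=\inf\{p/q\ :\ p,q\geq 1,\ J^p\subset\overline{I^q}\}\in[0,+\infty],$$
where the bar denotes integral closure. It is the inverse of the value $\overline{v_I}(J)$ of the asymptotic Samuel function. On a complex analytic germ, it is the best exponent $\alpha$ in an inequality $\sum|f_i|\geq C(\sum|g_j|)^\alpha$ between generators of $I$ and of $J$. The basic theory can be found in [L-T] and [H-S].

By a \textit{family} $X\to T$ we mean a morphism of finite type of noetherian schemes, or a holomorphic map of complex spaces countable at infinity. Given coherent ideals $I,J$ on $X$, we write $\cL(x)$ for the exponent of the ideals they induce in the local ring at $x$ of the fibre through $x$. This function can jump in either direction. Take $J=(x,y)$ at the origin of the plane. For $I=(x,y^2-ty)$ the exponent is $1$ if $t\neq0$ and $2$ if $t=0$. For $I=(x^2+ty,y^2)$ it is $4$ if $t\neq 0$ and $2$ if $t=0$.

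Teissier [T2] proved that the exponent of the jacobian ideal is lower semicontinuous when the Milnor number is constant. P\l oski [P2] did the same for deformations of finite maps with constant multiplicity, and Rodak, R\'o\.zycki and Spodzieja [R-R-S] for ideals of power series with constant multiplicity. Statements of this type also follow from Teissier's principle of specialization of integral dependence [T1], and from its extensions to families with constant Segre numbers [G-G], [C-P-U]. Fekak [Fe] showed that only finitely many exponents occur in a real semialgebraic family. Recently H\`a [Ha] obtained stratification results under additional hypotheses. Among his open problems, he asks under what conditions the exponent is constructible or semicontinuous in algebraic or analytic families.

Our answer uses two refinements of the multiplicity $e(I)$. The first is the multiplicity sequence $c_0,\dots,c_n$ of Achilles and Manaresi (see \S2), which is $e(I),0,\dots,0$ when $I$ is $\m$-primary. The second, for $I$ $\m$-primary, is the sequence of polar quotients $\theta_1\geq\theta_2\geq\cdots$ (see \S3), whose first term is the \L ojasiewicz exponent. In a family, these numbers are computed on the geometric fibres.

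\begin{theo}\textrm{ }\\
Let $X\to T$ be a family and let $I,J$ be coherent ideals on $X$.
\begin{itemize}
\item[1)] The function $\cL$ is constructible on $X$.
\item[2)] Suppose that the fibres have pure dimension $n\geq1$ at the points of $\Sigma=V(I+J)$. Then
$$x\longmapsto\big(c_n(x),\dots,c_1(x),\ c_0(x)-\cL(x)\big)$$
is upper semicontinuous on $\Sigma$, for the Zariski topology and the lexicographic order. In particular, if the zeros of $I$ are isolated in their fibres, then $e-\cL$ is upper semicontinuous on $\Sigma$.
\item[3)] Suppose that $T$ is the spectrum of a discrete valuation ring with algebraically closed residue field (resp. a disc). Let $\sigma_1,\dots,\sigma_r$ be distinct sections contained in $V(I)$ and passing through one point $x_0$ of the special fibre. Put $x_j=\sigma_j(t)$, where $t$ is the generic point (resp. $t\neq0$ is small enough). Assume that $x_0$ is an isolated zero of $I$ in its fibre, and that the fibres have pure dimension $n\geq 1$ at $x_0,\dots,x_r$. Then the polar quotients of $I$ with respect to the maximal ideals satisfy, for every $k\geq0$,
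$$e(x_0)-\sum_{i=1}^k\theta_i(x_0)\ \geq\ \sum_{j=1}^r\Big(e(x_j)-\sum_{i=1}^k\theta_i(x_j)\Big).$$
\end{itemize}
\end{theo}

In 2) the last entry may be $-\infty$. The family need not be flat, the fibres need not be reduced, and the characteristic is arbitrary; for instance $T$ may be $\operatorname{Spec}\mathbb Z$. For $r=k=1$, part 3) reads
$$\cL(x_0)-\cL(x_1)\leq e(x_0)-e(x_1).$$
Thus the exponent never rises under specialization by more than the multiplicity does. The theorems of Teissier and P\l oski correspond to the vanishing of the right-hand side. The lexicographic semicontinuity of the multiplicity sequence alone appears in [G-G] and [C-P-U]. The inequalities of 3) are sharp for all $r$ and $k$. H\`a also considers exponents of graded families of ideals, and we show in 5.3 that both 1) and 2) fail for these in the absence of finite generation.

The proof is organized as follows. Section 2 reduces arbitrary ideals to $\m$-primary ones. In section 3 we compute the multiplicity of $I^q+(g^p)$ from the characteristic polynomial of $g$ relative to a reduction of $I$. This expresses all the polar quotients by means of ordinary multiplicities, whose behaviour under specialization is easy to control. Section 4 contains the proof of 1.1 and two applications. Section 5 deals with the cases of equality and with the necessity of the hypotheses.

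\section{Reminders and notation}

We write $\ell$ for length and $a_+=\max(a,0)$. A function on $X$ is \textit{constructible} if, on each irreducible Zariski closed subset $Z$, it is constant outside a nowhere dense Zariski closed subset of $Z$. Such a function is upper semicontinuous as soon as, for each $Z$, all its values on $Z$ are at least its generic value.

In the case of schemes, let $x$ lie over $t$ and let $\Omega$ be an algebraically closed field containing $\kappa(x)$. The invariants at $x$ are computed in the local ring of $X_t\times_{\kappa(t)}\Omega$ at the closed point defined by $x$.

\subsection{Integral closure and the \L ojasiewicz exponent}

Let $v$ run over the order functions of the local homomorphisms from $A$ to discrete valuation rings. By the valuative criterion ([H-S], \S6.8), $J^p\subset\overline{I^q}$ if and only if $p\,v(J)\geq q\,v(I)$ for all $v$. This inclusion therefore holds whenever $p/q>\cL_J(I)$. It also follows that the exponent does not increase along a local homomorphism, and that it is the maximum of the exponents in the rings $A/\p$, for $\p$ a minimal prime. It is unchanged by a flat local homomorphism ([H-S], 1.6.2). Since an equation of integral dependence at a point is valid near that point, the sets $\{\cL\geq\rho\}$ are closed \textit{in each fibre} of a family.

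\begin{lem}\textrm{ }\\
The sequence $\cL_J(I+\m^N)$ is non-decreasing and tends to $\cL_J(I)$.
\end{lem}
\pf
The sequence is clearly non-decreasing and bounded by $\cL_J(I)$. If $p/q$ exceeds all its terms, then $p\,v(J)\geq q\min(v(I),Nv(\m))$ for all $v$ and $N$. As $v(\m)>0$, this gives $p\,v(J)\geq q\,v(I)$.\fin

\subsection{The multiplicity sequence}

Let $I\subset\m$ and $n=\dim A$. The standard bigraded $A/\m$-algebra $G=\operatorname{gr}_\m(\operatorname{gr}_IA)$ has dimension $n$, and its components are
$$G_{a,b}=(\m^aI^b+I^{b+1})/(\m^{a+1}I^b+I^{b+1}).$$
For $u,v$ large, $\sum_{a\leq u,\,b\leq v}\ell(G_{a,b})$ is a polynomial whose part of degree $n$ is
$$\sum_{i=0}^n c_i\,\frac{u^iv^{n-i}}{i!\,(n-i)!}.$$
This defines the multiplicity sequence of $I$ [A-M]. The next lemma is an algebraic form of the L\^e--Iomdine formulas (cf. [Ma], [G-G]).

\begin{lem}\textrm{ }\\
For all large $N$, $e(I+\m^N)=\sum_{i=0}^nc_iN^i$.
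\end{lem}
\pf
The Artin--Rees lemma in the ring $\bigoplus_bI^b$ gives an integer $c\geq1$ such that $\m^aI^b\cap I^{b+1}\subset\m^{a-c}I^{b+1}$ for all $a\geq c$ and all $b$. Let $N\geq c$, fix $l$, and put $P_b=\sum_{j=b}^l\m^{N(l-j)}I^j$. For $b<l$,
$$P_b\cap I^{b+1}=(\m^{N(l-b)}I^b\cap I^{b+1})+P_{b+1}=P_{b+1}.$$
Since $P_0=(I+\m^N)^l$, induction gives $(I+\m^N)^l\cap I^b=P_b$ for $b\leq l$. Filtering by the powers of $I$, we obtain
$$\ell\big(A/(I+\m^N)^l\big)=\sum_{a+Nb<Nl}\ell(G_{a,b}).$$
The standard monomials for a monomial order form a basis of $G$. This basis is a finite disjoint union of sets, each consisting of the products of one monomial with all the monomials in a set of at most $n$ variables. By the definition of $c_i$, exactly $c_i$ of these sets involve $i$ variables of degree $(1,0)$ and $n-i$ of degree $(0,1)$. Each of them contributes $N^il^n/n!+O(l^{n-1})$ to the last sum. The other sets contribute $o(l^n)$.\fin

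\section{Characteristic polynomials and polar quotients}

In this section $A$ is the local ring at a closed point of a scheme of finite type over an algebraically closed field $\Omega$, or of a complex space, and $A$ has pure dimension $n\geq1$. Let $I$ be $\m$-primary and put $e=e(I)$. Completion preserves equidimensionality for these rings, as well as multiplicities and exponents. We therefore replace $A$ by its completion.

Choose a reduction $(f_1,\dots,f_n)$ of $I$. The map $U_i\mapsto f_i$ makes $A$ a finite module over $R=\Omega[[U_1,\dots,U_n]]$, of rank $e$ ([M], Th. 14.8). Let $K$ be the fraction field of $R$. By equidimensionality, every minimal prime of $A$ contracts to $0$ in $R$. Hence the kernel of $A\to A\otimes_RK$ is nilpotent. For $g\in A$, let
$$\chi_g(Y)=\sum_{i=0}^ea_iY^{e-i},\qquad a_0=1,$$
be the characteristic polynomial of multiplication by $g$ on $A\otimes_RK$. Its roots are integral over $R$, so $a_i\in R$. By the Cayley--Hamilton theorem, $\chi_g(g)$ is nilpotent.

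Let $\widehat K$ be the completion of $K$ for the $(U)$-adic order, denoted by $\ord$. The algebra $A\otimes_R\widehat K$ is a product of local artinian algebras. The residue field of each factor carries a unique valuation extending $\ord$, which induces a function $w:A\to\mathbb Q_{\geq0}\cup\{\infty\}$. We index the factors by $w$ and call $d_w$ their dimensions over $\widehat K$. Then $\sum d_w=e$, $w(I)=1$, and $w(\m)>0$. The factor $w$ accounts for $d_w$ roots of $\chi_g$, all of order $w(g)$. Their product lies in $\widehat K$, so $d_ww(g)$ is an integer or $\infty$.

\begin{theo}\textrm{ }\\
Let $g\in\m$ and let $p,q$ be positive integers. Then:
\begin{itemize}
\item[a)] $g^p\in\overline{I^q}$ if and only if $p\,w(g)\geq q$ for all $w$;
\item[b)] $e\big(I^q+(g^p)\big)=q^{n-1}\sum_wd_w\min\big(q,\,p\,w(g)\big)$.
\end{itemize}
\end{theo}

Part a) says that $\overline{v_I}(g)=\min_{i\geq1}(\ord a_i)/i$. This formula is due to P\l oski [P1] for finite holomorphic maps and to Hickel ([Hi], Th. 3.1) for regular local rings of equal characteristic zero.

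\medskip
\pf
a) The condition is necessary by the valuative criterion. If it holds, the $i$-th coefficient of $\chi_{g^p}$ has order at least $qi$, so its image lies in $I^{qi}$. Then $g^p$ is integral over $I^q$ modulo the nilradical, and hence in $A$.

b) As $w(g)>0$ for all $w$, the polynomial $\chi_g$ is distinguished. Put $S=R[[Y]]$ and let $Y$ act on $A$ by $g$. The two $S$-modules $A$ and $S/(\chi_g)=R[Y]/(\chi_g)$ are finite over $R$ and are killed by a power of $\chi_g$. A prime $P$ in their support with $\dim S/P=n$ contracts to $0$ in $R$. After tensoring with $K$, the two modules have the same composition factors over $K[Y]$. They therefore have the same length at each such $P$.

Let $\mathfrak q=(U_1^q,\dots,U_n^q,Y^p)\subset S$. Since $\mathfrak qA$ is a reduction of $I^q+(g^p)$, the associativity formula ([M], Th. 14.7) gives
$$e\big(I^q+(g^p)\big)=e\big(\mathfrak q,S/(\chi_g)\big).$$
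Give each $U_i$ the weight $p$ and $Y$ the weight $q$. Let $S_{\geq\lambda}$ be the ideal of series of weighted order at least $\lambda$. We have $\mathfrak q^l\subset S_{\geq pql}\subset\mathfrak q^{l-n-1}$ for $l>n$. The weighted order of $\chi_g$ is
$$D=\min_i\big(p\ord a_i+q(e-i)\big).$$
The graded ring of $S/(\chi_g)$ for the weight filtration is the quotient of $\Omega[U,Y]$ by a nonzero form of degree $D$. Thus the length of $S/((\chi_g)+S_{\geq\lambda})$ is equivalent to $D\lambda^n/(n!\,p^nq)$. Taking $\lambda=pql$ yields $e(\mathfrak q,S/(\chi_g))=q^{n-1}D$.

Finally, by Gauss's lemma, $D$ is additive over a factorization of $\chi_g$ in an algebraic closure of $\widehat K$. A linear factor whose root has order $w(g)$ contributes $\min(q,p\,w(g))$.\fin

Now let $J\subset\m$. For each $w$ with $w(J)<\infty$, write down the number $1/w(J)$ exactly $d_ww(J)$ times. Arrange the resulting list in decreasing order and continue it with zeros. We call its terms $\theta_1\geq\theta_2\geq\cdots$ the \textit{polar quotients} of $I$ with respect to $J$. They are the data of Teissier's Newton polygon of the pair of ideals (cf. [T2], [L-T]). For $s>0$ put
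$$\psi(s)=\sum_wd_w\min\big(1,s\,w(J)\big)=e-\sum_i(\theta_i-s)_+ .$$

\begin{cor}\textrm{ }\\
a) We have $\theta_1=\cL_J(I)$.\\
b) For all $g\in J$ and all $p,q\geq1$, we have $e(I^q+(g^p))\geq q^n\psi(p/q)$. Equality holds for all $p,q$ if $g$ is a general $\Omega$-linear combination of generators of $J$.\\
c) For every $k\geq0$,
$$e-\sum_{i=1}^k\theta_i=\sup_{s\in\mathbb Q_{>0}}\big(\psi(s)-ks\big).$$
If $k\geq 1$ and $\theta_k>0$, the supremum is attained at $s=\theta_k$.
\end{cor}
\pf
Part a) follows from 3.1 a), and the inequality in b) from 3.1 b). For each $w$ with $w(J)<\infty$, the combinations $g$ with $w(g)>w(J)$ form a proper linear subspace. This gives the equality in b). For c), observe that $\sum_{i\leq k}\theta_i\leq ks+\sum_i(\theta_i-s)_+$ for all $s>0$. Equality holds for large $s$ if $k=0$, for $s=\theta_k$ if $\theta_k>0$, and in the limit $s\to0$ if $\theta_k=0$.\fin

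By b), the function $\psi$ and the $\theta_i$ do not depend on the chosen reduction.

\section{Proof of 1.1}

\subsection{Constructibility}

We shall use the following remark. Suppose that a local homomorphism sends $I$ and $J$ to $(h^a)$ and $(h^b)$, where $a>0$ and $h$ is neither a unit nor nilpotent. Then
$$\cL_J(I)\geq a/b. \leqno(*)$$
Indeed, there is a $v$ with $0<v(h)<\infty$.

\medskip
\noindent\textit{The case of schemes.} By noetherian induction on $T$, it suffices to treat an integral affine $T$, which we may shrink at will. The exponent is the maximum of those on the irreducible components of $X$. So we may take $X$ integral, affine and dominant over $T$. If $J=0$, then $\cL=0$. If $I=0\neq J$, generic flatness makes a nonzero element of $J$ a nonzerodivisor in each fibre, and $\cL=\infty$.

Otherwise, let $\eta$ be the generic point of $T$ and let $\widetilde X_\eta$ be the normalized blowing-up of $IJ$ in $X_\eta$. On it, $I$ and $J$ define divisors $\sum a_EE$ and $\sum b_EE$. For each $E$ with $a_E>0$, put $\rho_E=a_E/b_E\in(0,\infty]$, and let $Z_E$ be the closure in $X$ of the image of $E$. We claim that, after shrinking $T$,
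$$\cL(x)=\max\{\rho_E\ :\ x\in Z_E\}\qquad(\max\emptyset=0).$$

Let $\rho=p/q$ be one of the finite values $\rho_E$, and let $U$ be the complement of the $Z_E$ with $\rho_E>\rho$. Over $U_\eta$ we have $J^p\cO_{\widetilde X_\eta}\subset I^q\cO_{\widetilde X_\eta}$, so $J^p\subset\overline{I^q}$ on $U_\eta$. This inclusion is expressed by finitely many equations on a finite affine cover. After shrinking $T$ it holds on $U$, and then $\cL\leq\rho$ on $U$. In the same way, $I$ becomes the unit ideal outside the union of all the $Z_E$. This proves one inequality.

For the other, fix $E$. On a suitable affine open subset of $\widetilde X_\eta$ meeting $E$, the divisor $E$ has an equation $h$, and the two ideals are $(h^{a_E})$ and $(h^{b_E})$. After shrinking $T$, this open subset is the generic fibre of an integral affine $X$-scheme $X'$ of finite type on which the same equalities hold. We may assume that $V(h)\subset X'$ is flat over $T$. Then $h$ is a nonzerodivisor on each fibre of $X'$. By $(*)$, $\cL\geq\rho_E$ on the image of $V(h)$. This image contains a dense open subset $Z'$ of $Z_E$, by Chevalley's theorem. Shrinking $T$ once more, we can make $Z'_t$ dense in $(Z_E)_t$ for all $t$ ([EGA], IV, 9.5.3). As $\{\cL\geq\rho_E\}$ is closed in each fibre, it contains $Z_E$. The claim follows.

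\medskip
\noindent\textit{The analytic case.} Let $Z\subset X$ be reduced and irreducible, of dimension $d$. The family $Y=X\times_TZ\to Z$ has a diagonal section $\sigma$, and we must show that $\cL(\sigma(z))$ is generically constant. Here ``generic'' means outside a nowhere dense closed analytic subset of $Z$. Only the finitely many components of $Y$ containing $\sigma(Z)$ matter. So we take $Y$ reduced and irreducible, of dimension $N$. Suppose first that $I,J\neq0$. Let $\widetilde Y$ be the normalized blowing-up of $IJ$, define $a_E,b_E,\rho_E$ as before, and let $W\subset\widetilde Y$ be the inverse image of $\sigma(Z)$. It is proper over $Z$.

If $F\subset\widetilde Y$ is a closed analytic subset of dimension at most $\delta$, then for generic $z$,
$$\dim_yF_z\leq\delta-d\quad\text{for all }y\in F\cap W_z. \leqno(**)$$
Indeed, the points of $F$ where the fibre has larger dimension form a closed analytic set $F'$. It is a union of components of fibres, so its own fibres have dimension greater than $\delta-d$ everywhere. No component of $F'$ can therefore have generic rank $d$ over $Z$. By Sard's theorem $F'\to Z$ is not surjective. The image of $F'\cap W$, which is analytic, is thus nowhere dense.

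We apply $(**)$ to the support $D$ of $\sum(a_E+b_E)E$, with $\delta=N-1$, and to $D'=\operatorname{Sing}D\cup\operatorname{Sing}\widetilde Y$, with $\delta=N-2$. For generic $z$, the space $Z$ is smooth at $z$, and the components $E$ that meet $W_z$ are those for which $E\cap W\to Z$ is surjective. Let $\rho$ be the maximum of the $\rho_E$ over those of them with $a_E>0$. As in the algebraic case, $\cL(\sigma(z))\leq\rho$.

Conversely, let $y\in E\cap W_z$ with $a_E>0$. The fibres over $z$ are defined by $d$ equations. So $E_z$ has dimension at least $N-1-d$ and $\widetilde Y_z$ has dimension at least $N-d$, at each of their points. By $(**)$, there are points $y'\in E_z\setminus D'$ arbitrarily close to $y$, and $\widetilde Y_z$ is not contained in $E$ near them. By $(*)$, $\cL\geq\rho_E$ at their images in $Y_z$, and hence at the limit $\sigma(z)$. Thus $\cL(\sigma(z))=\rho$.

If $J=0$, then $\cL=0$. If $I=0\neq J$, the argument for $(**)$ applies to $V(J)\subset Y$. It shows that $J$ is not nilpotent on the generic fibre germ, so $\cL=\infty$. This proves part 1) of 1.1.\fin

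\begin{lem}\textrm{ }\\
The multiplicity sequence of $I$ is constructible on $V(I)$.
\end{lem}
\pf
Let $Z\subset V(I)$ be reduced and irreducible. Let $Y=X\times_TZ$ and let $\m_\sigma$ be the ideal of the diagonal section. For generic $z$, all the homogeneous components of $\operatorname{gr}_I\cO_Y$ and of $\operatorname{gr}_{\m_\sigma}(\operatorname{gr}_I\cO_Y)$ are flat over $Z$ at $\sigma(z)$. For schemes, this is generic flatness. For complex spaces, apply Frisch's theorem [Fr] to the two associated cones: the non-flat locus of a map to a reduced space is closed analytic and has meagre image. Its intersection with the section of vertices is therefore nowhere dense in that section, and the homogeneous components are direct summands of the local rings at the vertices.

At such points $z$, both graded constructions commute with passage to the fibre. The numbers $\ell(G_{a,b})$ are then the ranks of locally free modules on $Z$, and so do not depend on $z$.\fin

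\subsection{The specialization inequality}

We place ourselves in the situation of part 3), with more general test ideals. Let $A_j$ be the local ring of the fibre at $x_j$, for $0\leq j\leq r$. Let $J_1,\dots,J_r$ be coherent ideals such that $J_j$ vanishes along $\sigma_j$, and which all induce the same ideal $J_0$ of $A_0$. For example, $J_j$ may be the ideal of $\sigma_j$. Fix generators of $J_0$ and lift them to each $J_j$. In the analytic case, shrink $X$ and $T$ so that these lifts are defined on $X$, the sections meet only at $x_0$, and $V(I)$ is finite over $T$ with special fibre $\{x_0\}$.

The ideals $IA_j$ have finite colength. Let $\psi_j$ be the function of \S3 for the pair $I,J_j$ at $x_j$. In the algebraic case the points $x_j$ are rational, so passing to the geometric fibre does not change any of the lengths below.

\begin{prop}\textrm{ }\\
For all positive rationals $s_1,\dots,s_r$,
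$$\psi_0(s_1+\cdots+s_r)\geq\psi_1(s_1)+\cdots+\psi_r(s_r).$$
Consequently the inequalities of 1.1 3) hold for the polar quotients with respect to the $J_j$. In the analytic case, these assertions are made for all $t$ outside a countable set.
\end{prop}
\pf
Let $\fa$ be a coherent ideal containing a power of $I$ and vanishing along the sections. We first check that
$$e(\fa A_0)\geq\sum_{j=1}^re(\fa A_j). \leqno(\bullet)$$
In the algebraic case, let $B=\cO_{X,x_0}$, let $\pi$ be a uniformizer of the base, and let $P_j\subset B$ be the prime ideal of $\sigma_j$. Then $A_0=B/\pi B$ and $A_j=B_{P_j}$. The ring $B/\fa^l$ has dimension one, $\pi$ is a parameter in it, and the $P_j$ are distinct minimal primes of it. By [M], Th. 14.10 and Th. 14.7,
$$\ell(A_0/\fa^lA_0)\geq e(\pi,B/\fa^l)\geq\sum_j\ell(A_j/\fa^lA_j).$$
In the analytic case, the direct image of $\cO_X/\fa^l$ is a coherent sheaf on $T$. The dimension of its fibre at $0$ is at least its rank, which is the dimension of its fibre at all but countably many points. This gives the same inequality between the outer terms. All the $A_j$ have dimension $n$, so $(\bullet)$ follows on letting $l$ tend to infinity.

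Now let $g$ be a general linear combination of the generators of $J_0$, and let $g_j\in J_j$ be a lift of $g$ formed from the chosen lifts of the generators. Write $s_j=p_j/q$ and put
$$\fa=I^q+\big(g_1^{p_1}\cdots g_r^{p_r}\big).$$
On the special fibre, $\fa A_0=I^qA_0+(g^{p_1+\cdots+p_r})$. Its multiplicity is $q^n\psi_0(\sum s_j)$, by 3.2 b). For $j\geq1$, the ideal $\fa A_j$ is contained in $I^qA_j+(g_j^{p_j})$. Its multiplicity is therefore at least $q^n\psi_j(s_j)$, again by 3.2 b). The first assertion now follows from $(\bullet)$. Only countably many ideals $\fa$ have been used.

For the second assertion, 3.2 c) gives
$$e(x_0)-\sum_{i\leq k}\theta_i(x_0)\ \geq\ \psi_0\Big(\sum_js_j\Big)-k\sum_js_j\ \geq\ \sum_j\big(\psi_j(s_j)-ks_j\big).$$
It remains to take the supremum over each $s_j$ separately.\fin

Taking for $J_j$ the ideal of $\sigma_j$ proves part 3) for schemes. In the analytic case we still have to remove the countable exceptional set. By 4.1, for each fixed $\fa$ the numbers $e(\fa A_j)$ are constant for small $t\neq0$. Hence $(\bullet)$ holds for all such $t$, and it suffices to see that finitely many ideals $\fa$ are enough.

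For $k=0$ we use $\fa=I$. Let $k\geq1$. As $w(\m)\leq w(I)=1$, the polar quotients at $x_j$ have sum $e(x_j)$, and each nonzero one is a quotient of two positive integers at most $e(x_j)$. A point with $\theta_k(x_j)=0$ contributes zero to the inequality and may be dropped. For the others we take $s_j=\theta_k(x_j)$, which lies in a finite set independent of $t$. This proves part 3).\fin

\subsection{Semicontinuity}

By \S4.1, the function in part 2) is constructible. Let $Z\subset\Sigma$ be irreducible and closed, and let $x_0\in Z$. We must compare the value at $x_0$ with the generic value on $Z$.

For schemes, choose a morphism to $Z$ from the spectrum of a discrete valuation ring with algebraically closed residue field, sending the closed point to $x_0$ and the generic point to that of $Z$ ([EGA], II, 7.1.9 and $0_{\rm III}$, 10.3.1). For complex spaces, choose a holomorphic disc in $Z$ centred at $x_0$, whose other points are generic. After base change we have a family with a section $\sigma$, whose ideal $\m_\sigma$ contains $I$ and $J$. The invariants at $x_0$ are unchanged, and those at $x_1=\sigma(t)$ are the generic ones.

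We apply 4.2 with $r=1$ to the ideals $I+\m_\sigma^N$ and $J$, for all $N$. The ideals $I+\m_\sigma^N$ all have the same zero set, so in the analytic case one value of $t$ serves for every $N$. Write $\cL_N$ for the exponent of $I+\m_\sigma^N$, and $\Delta_i=c_i(x_0)-c_i(x_1)$. By 2.2, the cases $k=0$ and $k=1$ give, for large $N$,
$$\sum_i\Delta_iN^i\geq0\qquad\text{and}\qquad\cL_N(x_0)\leq\cL_N(x_1)+\sum_i\Delta_iN^i .$$
If one of $\Delta_n,\dots,\Delta_1$ is nonzero, the first inequality shows that the first nonzero one is positive, and we are done. Otherwise the second inequality and 2.1 give $\cL(x_0)\leq\cL(x_1)+\Delta_0$. This completes the proof of 1.1.\fin

For an isolated critical point of a holomorphic function, let $\mu$ be the Milnor number and $\cL$ the exponent of the jacobian ideal with respect to $\m$.

\begin{cor}\textrm{ }\\
Let $f_t$ be a holomorphic one-parameter deformation of a germ $f_0$ with an isolated critical point at $0\in\mathbb C^n$. For small $t\neq0$, let $x_1,\dots,x_r$ be the critical points of $f_t$ that tend to $0$. Then
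$$\sum_j\big(\mu(f_t,x_j)-\cL(f_t,x_j)\big)\leq\mu(f_0)-\cL(f_0),$$
or equivalently $\cL(f_0)\leq\sum_j\cL(f_t,x_j)$.
\end{cor}
\pf
After a ramified base change, the critical points form sections. Apply 1.1 3) with $k=1$. The two forms are equivalent because $\mu(f_0)=\sum_j\mu(f_t,x_j)$.\fin

\begin{cor}\textrm{ }\\
Let $X$ be an affine scheme of pure dimension $n$, embedded in affine space over an algebraically closed field, and let $I$ be primary to the ideal of a closed point $x$. Fix $1\leq i<n$. Let $H$ run over the linear spaces of codimension $n-i$ through $x$ such that $\dim_xX\cap H=i$. Then the exponent $\cL(I|_H)$ with respect to the maximal ideal and the multiplicity $e(I|_H)$ take generic values $\nu^{(i)}$ and $e^{(i)}$. For every such $H$,
$$\cL(I|_H)\leq\nu^{(i)}+e(I|_H)-e^{(i)}.$$
\end{cor}
\pf
The spaces $H$ form an irreducible open subset of a grassmannian. By Krull's theorem each $X\cap H$ has pure dimension $i$ at $x$. Apply parts 1) and 2) of 1.1 to this family.\fin

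For regular local rings of equal characteristic zero, the existence of $\nu^{(i)}$ is a theorem of Hickel ([Hi], Th. 1.1).

\section{On the cases of equality}

We return to the algebraic situation of \S4.2, with one section $\sigma$ and an ideal $J$ vanishing along it. The first part of the next statement shows that the exponent can rise by the full jump of the multiplicity only in a restricted way. The second part determines when the exponent itself is semicontinuous for every $J$.

\begin{prop}\textrm{ }\\
Put $\Delta=e(x_0)-e(x_1)$.
\begin{itemize}
\item[1)] We have $\sum_i\big(\theta_i(x_0)-\cL(x_1)\big)_+\leq\Delta$. Hence, if $\cL(x_0)$ has denominator $b$ in lowest terms, then $\cL(x_0)-\cL(x_1)\leq\Delta/b$. If $\cL(x_0)-\cL(x_1)=\Delta>0$, then both exponents are integers and $\theta_2(x_0)\leq\cL(x_1)$.
\item[2)] Suppose that $A_0$ is reduced. Then $\cL(x_0)\leq\cL(x_1)$ holds for every $J$ if and only if $\Delta=0$.
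\end{itemize}
\end{prop}
\pf
1) For rational $s>\cL(x_1)$, 4.2 gives $\psi_0(s)\geq\psi_1(s)=e(x_1)$. Letting $s$ decrease to $\cL(x_1)$ proves the first inequality. If $\cL(x_0)>0$, it equals $d_w/(d_ww(J))$ for some $w$. It therefore occurs at least $d_ww(J)\geq b$ times among the $\theta_i(x_0)$. The other assertions follow.

2) The condition $\Delta=0$ is sufficient by 1). Conversely, let $J$ be the inverse image of $I^lA_1$ in $B=\cO_{X,x_0}$. It contains a power of the ideal of $\sigma$, and $B/J$ has no $\pi$-torsion. Thus $B/J$ is finite and free over the base, and
$$\ell(A_0/JA_0)=\ell(A_1/I^lA_1).$$
For this $J$ we have $\cL(x_1)\leq1/l$. If also $\cL(x_0)\leq1/l$, then $JA_0\subset\overline{I^lA_0}$ by 3.1 a). The ring $A_0$ is analytically unramified. By a theorem of Rees ([H-S], Th. 9.1.2), there is a $c$ such that $\overline{I^lA_0}\subset I^{l-c}A_0$ for all $l\geq c$. Hence $\ell(A_0/I^{l-c}A_0)\leq\ell(A_1/I^lA_1)$ for all large $l$. This gives $\Delta\leq0$, and $\Delta\geq0$ by $(\bullet)$.\fin

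\begin{rem}\textrm{ }\\
\normalfont
1) Equality can hold in 1.1 3) for all $k$ at once. Take distinct constants $\lambda_j$, integers $b_j\geq a\geq1$, and
$$I=\Big(x^a,\ \prod_{j=1}^r(y-\lambda_jt)^{b_j}\Big).$$
Over $\mathbb C$ this is a family of jacobian ideals. For $(x^a,y^b)$ with $b\geq a$, every $w$ has $w(\m)=1/b$. So there are $a$ nonzero polar quotients, all equal to $b$. Both sides of the inequality are therefore $(a-k)_+\sum_jb_j$.

\noindent
2) Pure dimension is needed in 1.1 2). On the union of a plane and a line given by $xz=yz=0$, take $I=(x,y,z(z-t)^b)$ and $J=(x,y,z)$. The multiplicity at the origin is $1$ for all $t$. The exponent is $1$ for $t\neq0$ and $b+1$ for $t=0$.
\end{rem}

\begin{rem}\textrm{ }\\
\normalfont
For a graded family $\fa_\bullet$ of $\m$-primary ideals, put $\cL(\fa_\bullet)=\lim_l\cL_\m(\fa_l)/l$. If $\bigoplus\fa_l$ is finitely generated on the total space, then $\fa_{dl}=\fa_d^l$ for some $d$ and all $l$. In that case $\cL(\fa_\bullet)=\cL_\m(\fa_d)/d$ on every fibre, and 1.1 applies to $\fa_d$.

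Without finite generation the conclusions fail. In $\mathbb C[t,x,y]$ put $p_j(t)=\prod_{1\leq i<j}(t-i)$ and
$$\fa_l=y\,(x,y)^{l-1}+\big(p_j(t)\,x^{\lceil l+l/j\rceil}\ :\ j\geq1\big).$$
We have $\fa_l\fa_{l'}\subset\fa_{l+l'}$, because $\fa_l\subset(x,y)^l$ and the product of the generators with indices $j\leq j'$ is a multiple of the generator of $\fa_{l+l'}$ with index $j'$. On the fibre over $t$ we get $y(x,y)^{l-1}+(x^M)$, where $M=\lceil l+l/t\rceil$ if $t$ is a positive integer, and $M=l+1$ otherwise. This ideal has exponent $M$ and colength $l^2/2+O(l)$. So the multiplicity $\lim_l 2\,\ell(\cO/\fa_l)/l^2$ is $1$ for every $t$. On the other hand, $\cL(\fa_\bullet)$ equals $1+1/t$ at the positive integers and $1$ elsewhere. This function is not constructible, and it rises under specialization although the multiplicity is constant.
\end{rem}

\vspace{10pt}
\centerline{\textit{BIBLIOGRAPHY}}
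\vspace{10pt}

\noindent [A-M] R. Achilles, M. Manaresi, \textit{Multiplicities of a bigraded ring and intersection theory}, Math. Ann. \textbf{309} (1997), 573--591.

\noindent [C-P-U] Y. Cid-Ruiz, C. Polini, B. Ulrich, \textit{Multidegrees, families, and integral dependence}, arXiv:2405.07000.

\noindent [EGA] A. Grothendieck, J. Dieudonn\'e, \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique II, III, IV}, Publ. Math. I.H.\'E.S., 1961--1967.

\noindent [Fe] A. Fekak, \textit{Exposants de \L ojasiewicz pour les fonctions semi-alg\'ebriques}, Ann. Polon. Math. \textbf{56} (1992), 123--131.

\noindent [Fr] J. Frisch, \textit{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.

\noindent [G-G] T. Gaffney, R. Gassler, \textit{Segre numbers and hypersurface singularities}, J. Algebraic Geom. \textbf{8} (1999), 695--736.

\noindent [Ha] T. H. H\`a, \textit{An algebraic theory of \L ojasiewicz exponents}, arXiv:2602.18410.

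\noindent [Hi] M. Hickel, \textit{Fonction asymptotique de Samuel des sections hyperplanes et multiplicit\'e}, J. Pure Appl. Algebra \textbf{214} (2010), 634--645.

\noindent [H-S] C. Huneke, I. Swanson, \textit{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Series 336, Cambridge University Press, 2006.

\noindent [L-T] M. Lejeune-Jalabert, B. Teissier, \textit{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. \textbf{17} (2008), 781--859.

\noindent [M] H. Matsumura, \textit{Commutative ring theory}, Cambridge University Press, 1986.

\noindent [Ma] D. B. Massey, \textit{L\^e cycles and hypersurface singularities}, Lecture Notes in Math. 1615, Springer, 1995.

\noindent [P1] A. P\l oski, \textit{Multiplicity and the \L ojasiewicz exponent}, Banach Center Publ. \textbf{20} (1988), 353--364.

\noindent [P2] A. P\l oski, \textit{Semicontinuity of the \L ojasiewicz exponent}, arXiv:1102.4730.

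\noindent [R-R-S] T. Rodak, A. R\'o\.zycki, S. Spodzieja, \textit{Multiplicity and semicontinuity of the \L ojasiewicz exponent}, Bull. Pol. Acad. Sci. Math. \textbf{64} (2016), 55--62.

\noindent [T1] B. Teissier, \textit{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

\noindent [T2] B. Teissier, \textit{Vari\'et\'es polaires I. Invariants polaires des singularit\'es d'hypersurfaces}, Invent. Math. \textbf{40} (1977), 267--292.

\end{document}
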